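\documentclass[prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Operator equality on entropy production in quantum Markovian
master equations: a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed Liu's operator equality on entropy production in a generating
function $\psi(z)$ that needs no detailed balance and whose first-order
term is exactly the mean entropy production. We then determine which
generating functions occur. Up to limits, $\psi$ can be any analytic
function on the strip $0<\re z<1$ that is bounded by one and nonnegative
on the real segment, and the forward and reversed means can be any two
numbers that bound its end slopes. All of these occur under
Kubo--Martin--Schwinger detailed balance, and the same characterization
holds for dissipated work. As a consequence we obtain the optimal quantum
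replacement for Jensen's inequality. Unlike its classical counterpart,
$\psi(1/2)$ can tend to zero at bounded mean entropy production, and the
threshold for this is exactly $2\pi$.
\end{abstract}
\maketitle

{\noindent\it Introduction.} A small system relaxing in a heat bath
produces entropy on average, although a single run may consume it.
Fluctuation relations say how rare such runs are. The entropy production
$\sigma$ of a classical Markov process obeys
$\langle e^{-\sigma}\rangle=1$~\cite{Jarzynski,Crooks99,Seifert}. Most uses
of this equality also rely on the positivity of the underlying probability.
It makes $\psi(s)=\langle e^{-s\sigma}\rangle$ log-convex and gives
Jensen's inequality $\psi(s)\ge e^{-s\langle\sigma\rangle}$. For a quantum
master equation positivity is not automatic, and one has to ask what
remains true without it.

Following Chetrite and Mallick~\cite{Chetrite}, Liu~\cite{Liu} derived an
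operator form of the equality for driven master equations. He assumed
instantaneous detailed balance and invertible density operators, and he
noted that the first-order expansion of his equality is not the mean
entropy production. Under his detailed balance condition a positive
quantum-jump distribution is available~\cite{Horowitz,Manzano}. That
condition, however, excludes the nonsecular equations that satisfy only
Kubo--Martin--Schwinger (KMS) detailed balance~\cite{Fagnola,CKG,Pei}. For
an arbitrary channel, Kwon and Kim~\cite{Kwon} obtained a fluctuation
relation with the correct mean by using a quasiprobability. Bai, Buscemi
and Scarani~\cite{Bai} kept a positive distribution and changed the mean.
The generating function of the real part of the Kwon--Kim entropy
production is the trace that defines the R\'enyi relative entropy
difference~\cite{SBW}, and it is at most one for $0<s<1$~\cite{Datta}.
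Analyticity of such expressions on a strip underlies the recovery bounds of
Refs.~\cite{Wilde,Junge} and Yang's exact formula for the loss of relative
entropy~\cite{Yang}. Gao and Wang~\cite{Gao} combine it with Harnack's
inequality to compare this loss with a value at the middle of the strip.
These works give necessary conditions. To our knowledge, the set of
generating functions that actually occur has not been determined.

In this work we determine its closure. Theorem~1 is preparatory. It carries
the channel identities of Refs.~\cite{Kwon,SBW} over to a driven system and
removes the restrictions of Ref.~\cite{Liu} listed above. The main result,
Theorem~2, shows that the properties found in Theorem~1 are the only
constraints, even under KMS detailed balance. Theorem~3 gives the resulting
optimal inequality, and Theorem~4 treats the Jarzynski equality.\\

{\noindent\it Time reversal of the system.} We consider a
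finite-dimensional system with $\partial_t\rho(t)=L_t\rho(t)$ for
$0\le t\le T$, where $L_t$ is a piecewise continuous Lindblad generator,
and we set $\hbar=k_B=1$. We assume an instantaneous stationary state
$\gamma_t>0$, $L_t\gamma_t=0$, which is continuous and piecewise $C^1$ in
$t$. The mean entropy production is~\cite{Spohn,Liu}
\begin{equation}
\label{Sigma}
\Sigma=S(\rho(T))-S(\rho(0))+\Phi,\qquad
\Phi=\int_0^T\Tr[\partial_t\rho(t)\ln\gamma_t]\,dt ,
\end{equation}
where $S$ is the von Neumann entropy. Without detailed balance, $\Sigma$ is
the nonadiabatic part of the entropy production. We write
$S(\cdot\|\cdot)$ for the relative entropy.

For complex $z$ let $\Gamma_t^zA=\gamma_t^{z/2}A\gamma_t^{z/2}$, and put
$\Gamma_t=\Gamma^1_t$. Adjoints of super-operators are defined by
$\Tr[A'LA]=\Tr[(L^*A')A]$. The time-reversed system has the Lindblad
generator~\cite{Crooks08}
\begin{equation}
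\label{reverse}
\tilde L_{T-t}=\Gamma_tL_t^*\Gamma_t^{-1},
\end{equation}
whose stationary state is again $\gamma_t$. We leave out the antiunitary
time-reversal operator, which changes no trace below. The system satisfies
{\it KMS detailed balance} if
\begin{equation}
\label{KMS}
L_t=-i[H_t,\,\cdot\,]+L_t^{\rm irr},\qquad [H_t,\gamma_t]=0,\qquad
L_t^{\rm irr}\Gamma_t=\Gamma_tL_t^{{\rm irr}*}.
\end{equation}
Here $L_t^{\rm irr}$ is a Lindblad generator, which may contain a
commutator term of its own~\cite{Fagnola,CKG}. In this case
Eq.~(\ref{reverse}) runs the protocol backward and changes the sign of
$H_t$, as in Ref.~\cite{Liu}.

Liu's condition $L^{\rm irr}_t(A\gamma_t)=(L_t^{{\rm irr}*}A)\gamma_t$ is
stronger. Together with its Hermitian conjugate it makes $L_t^{\rm irr}$
commute with $A\mapsto\gamma_tA\gamma_t^{-1}$, and the last relation in
(\ref{KMS}) then follows.\\

{\noindent\it Propagator $G_z(T,t)$.} With ${\cal T}$ denoting
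chronological ordering, define
\begin{equation}
\label{G}
G_z(T,t)={\cal T}\exp\int_t^T\Gamma_\tau^{-z}L_\tau\Gamma_\tau^z\,d\tau
=\Gamma_T^{-z}\,{\cal T}\exp\Big[\int_t^T(L_\tau+{\cal W}^z_\tau)\,d\tau\Big]
\Gamma_t^z,
\qquad {\cal W}_\tau^z=(\partial_\tau\Gamma_\tau^z)\Gamma_\tau^{-z}.
\end{equation}
The two forms solve the same differential equation in $T$. The Dyson series
of the second form in ${\cal W}^z$ consists of multi-time correlation
functions of the original system. The map $G_0$ is the physical propagator,
and $G_z$ is completely positive for every real $z$.

Powers and logarithms of a density operator are taken on its support. Any
two density operators $\rho$ and $\omega$ satisfy
\begin{equation}
\label{strip}
\big|\Tr[\omega^zG_z(T,t)\rho^{1-z}]\big|\le1\qquad(0\le\re z\le1).
\end{equation}
This is the usual interpolation argument~\cite{Wilde,Gao}. The propagator
is a limit of products of factors
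$\Gamma_\tau^{-z}e^{\delta L_\tau}\Gamma_\tau^z$, and $\Gamma_\tau^{iy}$
preserves all Schatten norms for real $y$. For $\re z=0$ each factor
contracts the trace norm, because $e^{\delta L_\tau}$ is a channel. For
$\re z=1$ each factor contracts the operator norm, because
$\Gamma_\tau^{-1}e^{\delta L_\tau}\Gamma_\tau$ is completely positive and
unital. H\"older's inequality gives (\ref{strip}) on these two lines. The
trace is entire in $z$ and bounded on the strip, so the three-lines theorem
gives (\ref{strip}) in between.\\

{\noindent\it Operator equality on the entropy production.} Let the
reversed system start from a state $\tilde\rho(0)=\omega$ whose support
contains that of $\rho(T)$. Put
\begin{equation}
\label{psi}
\psi(z)=\Tr[\omega^zG_z(T,0)\rho(0)^{1-z}].
\end{equation}

{\bf Theorem 1.} {\it The function $\psi$ is entire, nonnegative on the
real axis, and bounded in modulus by one for $0\le\re z\le1$. It satisfies
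\begin{eqnarray}
\psi(z)&=&1-z\,[\Sigma+S(\rho(T)\|\omega)]+O(z^2),\label{first}\\
\psi(1-z)&=&\Tr[\rho(0)^z\tilde G_z(T,0)\omega^{1-z}],\label{symmetry}
\end{eqnarray}
where $\tilde G_z$ belongs to the reversed system. In particular
$\psi(1)=\Tr[\Pi\tilde\rho(T)]$, where $\Pi$ projects on the support of
$\rho(0)$. Hence $\psi(1)=1$ if $\rho(0)$ is invertible.}

Proof: The first statement follows from (\ref{strip}) and complete
positivity. Equation~(\ref{reverse}) gives
$\tilde G_z(T,0)=G_{1-z}(T,0)^*$, which is (\ref{symmetry}).

Since $\Gamma_t^z=1+(z/2)\{\ln\gamma_t,\cdot\}+O(z^2)$, we have
${\cal W}_t^z=(z/2)\{\partial_t\ln\gamma_t,\cdot\}+O(z^2)$, whether or not
$\gamma_t$ commutes with its derivative. The second form in (\ref{G}) and
an integration by parts give $\Tr[G_z\rho(0)]=1-z\Phi+O(z^2)$.

Let $\Pi_\omega$ project on the support of $\omega$. The function
$\Tr[(1-\Pi_\omega)G_z\rho(0)]$ is nonnegative for all real $z$ and
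vanishes at $z=0$, so it is $O(z^2)$. Moreover
$0\le-\rho(0)\ln\rho(0)\le c\rho(0)$ for some $c$, so
$G_0[\rho(0)\ln\rho(0)]$ is supported within $\Pi_\omega$. Therefore
$\psi(0)=1$ and
$\psi'(0)=\Tr[\rho(T)\ln\omega]-\Phi+S(\rho(0))$, which is (\ref{first}).
$\square$

Until the section on the Jarzynski equality we take $\omega=\rho(T)$, so
that $-\psi'(0)=\Sigma$. Under Liu's condition, $\Gamma^z_t$ may be
replaced in (\ref{G}) by left multiplication with $\gamma_t^z$. Then
$\psi(1)=1$ is precisely his operator equality. The mismatch he observed at
first order disappears when one expands in $z$.

For invertible $\rho(0)$ we call $\tilde\Sigma=\psi'(1)$ the {\it reversed
mean}. By (\ref{first}) and (\ref{symmetry}), it is the mean entropy
production of the reversed process plus $S(\tilde\rho(T)\|\rho(0))$.
Classically, $\Sigma$ and $\tilde\Sigma$ are the two relative entropies
between the forward and reversed path measures.\\

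{\noindent\it Converse of the equality.} We call a triple
$(\psi,\Sigma,\tilde\Sigma)$ with $0\le\Sigma,\tilde\Sigma<\infty$
{\it admissible} if $\psi$ is analytic on $0<\re z<1$, $|\psi|\le1$ there,
$\psi(s)\ge0$ for $0<s<1$, and
\begin{equation}
\label{slopes}
\limsup_{s\downarrow0}\frac{1-\psi(s)}{s}\le\Sigma,\qquad
\limsup_{s\downarrow0}\frac{1-\psi(1-s)}{s}\le\tilde\Sigma .
\end{equation}
Triples are said to converge if the two numbers converge and the functions
converge pointwise on $(0,1)$. By Vitali's theorem the functions then
converge locally uniformly on the strip. This topology is metrizable, so
successive limits can be replaced by a single sequence.

{\bf Theorem 2.} {\it A triple is a limit of triples of finite-dimensional
master equations with invertible initial states if and only if it is
admissible. The approximating equations can be chosen to satisfy KMS
detailed balance with a time-independent $\gamma$, and with a generator
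that is constant on each of two time intervals. If only $\psi$ and $\Sigma$
are prescribed, a time-independent generator suffices.}

For the next statement we fix $0<s<1$ and write
\begin{equation}
r(x)=\frac{1-x}{1+x},\qquad w=\tan\frac{\pi s}{2},\qquad
X=\frac{\Sigma\,w}{2\pi},\qquad Y=\frac{\tilde\Sigma}{2\pi w}.
\end{equation}

{\bf Theorem 3.} {\it Every process with invertible $\rho(0)$ obeys
\begin{equation}
\label{sharp}
\psi(s)\ge
\begin{cases}
r\big(2XY/(X+Y)\big), & \Sigma\tilde\Sigma\le4\pi^2,\\
r(\min\{X,Y,1\})^2, & \Sigma\tilde\Sigma\ge4\pi^2,
\end{cases}
\end{equation}
where the right-hand side is $1$ if $X=Y=0$. For every $s$, $\Sigma$ and
$\tilde\Sigma$, equality is approached under KMS detailed balance. For
arbitrary $\rho(0)$, the optimal bound in terms of $\Sigma$ alone is}
\begin{equation}
\label{Jensen}
\Sigma\ge2\pi\cot\frac{\pi s}{2}\;
\frac{1-\sqrt{\psi(s)}}{1+\sqrt{\psi(s)}} .
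\end{equation}

As statements about analytic functions, these inequalities are forms of
Julia's lemma, and a one-sided comparison at $s=1/2$ is the subject of the
Harnack argument in Ref.~\cite{Gao}. The new content is that master
equations reach them.

We prove the two theorems together. Step~1 reduces admissible functions to
finite products, and Step~2 derives the inequalities. Step~3 writes a
finite product as a transition amplitude that depends on a complex damping
constant. Step~4 builds a master equation in which $z$ controls that
constant.

Proof, Step 1 (finite products): Given finitely many $\alpha_j$ with
$\re\alpha_j>0$, we call
\begin{equation}
\label{elementary}
\psi(s)=\prod_j\left|\frac{w-\alpha_j}{w+\bar\alpha_j}\right|^2,\qquad
\Sigma=2\pi\sum_j\re\frac1{\alpha_j},\qquad
\tilde\Sigma=2\pi\sum_j\re\alpha_j
\end{equation}
an {\it elementary} triple. The map $w=\tan(\pi z/2)$ sends the strip
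conformally onto $\re w>0$. There $\psi$ extends to the Blaschke product
with zeros $\alpha_j$ and $\bar\alpha_j$. Differentiation gives
$-\psi'(0)=\Sigma$ and $\psi'(1)=\tilde\Sigma$, so elementary triples are
admissible. We show that every admissible triple is a limit of them.

The zeros of an admissible $\psi$ in the half-plane are either conjugate
pairs or real zeros of even multiplicity. List one $\alpha_j$ for each
pair. The Blaschke factorization, and the Poisson representation of
nonnegative harmonic functions~\cite{Garnett}, give
\begin{equation}
\label{factor}
\psi(s)=\prod_j\left|\frac{w-\alpha_j}{w+\bar\alpha_j}\right|^2
\exp\Big[-\int_{(0,\infty)}\frac{4w\,d\nu(\lambda)}{w^2+\lambda^2}\Big]
\end{equation}
with a positive measure $\nu$. Terms proportional to $w$ or $1/w$ are
absent from the exponent because $\psi\to1$ at both ends. All contributions
to $-\ln\psi$ are nonnegative, so Fatou's lemma and (\ref{slopes}) yield
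\begin{equation}
\label{budget}
\sum_j\re\frac1{\alpha_j}+\int\frac{d\nu}{\lambda^2}\le\frac{\Sigma}{2\pi},
\qquad
\sum_j\re\alpha_j+\int d\nu\le\frac{\tilde\Sigma}{2\pi}.
\end{equation}

Truncate the product, restrict $\nu$ to a compact subinterval of
$(0,\infty)$, and replace it by a Riemann sum of atoms. Then replace an
atom of mass $c$ at $\lambda$ by $n$ zeros at $i\lambda+c/n$, with
$n\to\infty$. Each approximation reproduces (\ref{factor}) and both
left-hand sides of (\ref{budget}) in the limit. A deficit $c$ in the first
inequality is filled by one more zero at $i\lambda+c\lambda^2$ with
$\lambda\to0$. A deficit $c$ in the second is filled by a zero at
$i\lambda+c$ with $\lambda\to\infty$. In the limit, each of these two zeros
changes neither $\psi(s)$ nor the other sum.

Step 2 (the inequalities and necessity): For an elementary triple put
$x_j=w\,\re(1/\alpha_j)$ and $y_j=\re\alpha_j/w$. Then
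\begin{equation}
\psi(s)=\prod_jr\Big(\frac{2x_jy_j}{x_j+y_j}\Big),\qquad
\sum_jx_j=X,\qquad\sum_jy_j=Y,\qquad x_jy_j\le1 .
\end{equation}
The function $r$ is decreasing, and
$r(x)r(x')=r\big((x+x')/(1+xx')\big)\ge r(x+x')$ for $x,x'\ge0$. The
harmonic mean is concave and homogeneous, hence superadditive. If $XY\le1$
we also have $2XY/(X+Y)\le1$, and the first line of (\ref{sharp}) follows.
Since $y_j\le1/x_j$, the $j$th factor is at least
$r(2x_j/(1+x_j^2))=r(x_j)^2$. The same holds with $y_j$, so
\begin{equation}
\label{oneside}
\psi(s)\ge r(\min\{X,1\})^2,\qquad\psi(s)\ge r(\min\{Y,1\})^2 .
\end{equation}
This gives the second line of (\ref{sharp}), and also (\ref{Jensen}).

All these bounds are continuous in $X$ and $Y$, so by Step~1 they hold for
every admissible triple. By Theorem~1 this includes every process with
invertible $\rho(0)$. Inequality (\ref{Jensen}) extends to singular
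$\rho(0)$ because $\Sigma$ and $\psi(s)$ are continuous in $\rho(0)$.
Finally, (\ref{oneside}) survives limits, and it implies (\ref{slopes})
because $r(X)^2=1-\Sigma s+O(s^2)$, with the same expansion at the other
end. The admissible set is therefore closed. This proves necessity in
Theorem~2.

The bounds are attained by admissible triples. If
$0<\Sigma\tilde\Sigma\le4\pi^2$, take one zero with
$\re(1/\alpha)=\Sigma/2\pi$ and $\re\alpha=\tilde\Sigma/2\pi$. If
$\Sigma\tilde\Sigma=0$, take $\psi=1$. If $\Sigma\tilde\Sigma\ge4\pi^2$,
take one real zero with $x_1=X$, $y_1=Y$ or $x_1=y_1=1$, according to which
of $X$, $Y$, $1$ is smallest. Then $x_1\le X$ and $y_1\le Y$, as
admissibility requires. Taking $\tilde\Sigma$ large shows that
(\ref{Jensen}) is optimal as well. It remains to approximate each
elementary triple by master equations.

Step 3 (an amplitude for a finite product): Let $h_t=h_t^\dag$ and
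$M_t\ge0$ be piecewise constant $m\times m$ matrices, and let $a$ be a unit
vector. Put
\begin{equation}
\label{F}
F_t(\zeta)={\cal T}\exp\Big[-\int_0^t(ih_\tau+\zeta M_\tau)\,d\tau\Big],
\qquad F=F_T,\qquad b=F(-i)a .
\end{equation}
The matrices $F(\pm i)$ are unitary. The variable
$\zeta(z)=-ie^{i\pi z}=(w-i)/(1-iw)$ is related to $w$ by an automorphism
of the right half-plane, and $\zeta(0)=-i$, $\zeta(1)=i$. An elementary
function can therefore be written as
\begin{equation}
\psi(s)=|B(\zeta(s))|^2,\qquad
B(\zeta)=\prod_{j=1}^p\frac{\zeta-\zeta_j}{\zeta+\bar\zeta_j},\qquad
\re\zeta_j>0 .
\end{equation}
Let $\Omega$ be a compact neighborhood of the arc $\zeta([0,1])$ inside
$\re\zeta>-\min_j\re\zeta_j$. We claim that the data in (\ref{F}) can be
chosen so that
\begin{equation}
\label{claim}
\langle b|F(\zeta)|a\rangle\to\overline{B(-i)}B(\zeta)
\ \hbox{ uniformly on }\Omega,\qquad F(i)a\in{\mathbb C}\,b .
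\end{equation}

We use the standard model of a wave that scatters from a chain of
cavities~\cite{Lax,Gardiner}. Let $\ell_j=(2\,\re\zeta_j)^{1/2}$. Let $C$
be the lower triangular matrix with $C_{jj}=\bar\zeta_j$ and
$C_{jk}=\ell_j\ell_k$ for $j>k$. Then $C+C^\dag=\ell\ell^\dag$, and
\begin{equation}
1-\ell^\dag(\zeta+C)^{-1}\ell
=\frac{\det(\zeta-C^\dag)}{\det(\zeta+C)}=B(\zeta).
\end{equation}
On $L^2({\mathbb R})\oplus{\mathbb C}^p$, let a wave $\varphi$ move to the
right at unit speed and couple at the origin to amplitudes $c$ through
\begin{equation}
\dot c=-Cc+\ell\,\varphi(0^-),\qquad
\varphi(0^+)=\varphi(0^-)-\ell^\dag c .
\end{equation}
These equations give $d\|c\|^2/dt=|\varphi(0^-)|^2-|\varphi(0^+)|^2$, and
they can also be solved backward. They thus define a strongly continuous
unitary group $e^{-ith}$. Let $M$ project on ${\mathbb C}^p$. Adding
$\zeta M$ to $ih$ replaces $C$ by $C+\zeta$.

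Let $a$ and $a'$ be the normalized flat pulses on $(-\tau,0)$ and
$(0,\tau)$, with $c=0$. Starting from $a$, the outgoing wave at a time
$t<\tau$ is
\begin{equation}
\varphi(0^+,t)=\tau^{-1/2}
\big[B(\zeta)+\ell^\dag e^{-(C+\zeta)t}(C+\zeta)^{-1}\ell\big],
\end{equation}
and $\|c\|=O(\tau^{-1/2})$. The transient decays exponentially, uniformly
on $\Omega$. Hence
$e^{-\tau(ih+\zeta M)}a=B(\zeta)a'+O(\tau^{-1/2})$ on $\Omega$.

At fixed $\tau$, compress $h$ to increasing finite-dimensional subspaces
whose union is a core. The corresponding unitary groups converge
strongly~\cite{Reed}. So does each term of the Dyson series in $\zeta M$,
and the $k$th term is bounded by $(|\zeta|\tau)^k/k!$. We may therefore
keep the estimate with $h$ of finite rank. We then restrict to the
finite-dimensional span of $a$, $a'$ and the ranges of $h$ and $M$. Letting
$\tau\to\infty$ gives the first part of (\ref{claim}), with constant $h$
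and $M$.

At this stage $F(i)a$ lies within $O(\tau^{-1/2})$ of a phase multiple of
$b$. So there is a Hermitian $M'$ of norm $O(\tau^{-1/2})$ with
$e^{-2iM'}F(i)a\in{\mathbb C}\,b$. Adding a multiple of the identity of the
same order makes $M'\ge0$. Append a unit time interval with $h_t=M_t=M'$.
It multiplies $F(\zeta)$ by $e^{-(i+\zeta)M'}=1+O(\tau^{-1/2})$ and leaves
$b$ unchanged. This proves (\ref{claim}).

Step 4 (the master equation): Fix data as in (\ref{F}) and a number
$\epsilon>0$. We attach an energy ladder in a broad coherent state, a
device used by {\AA}berg~\cite{Aberg}. That bounded analytic functions can
act compatibly with a modular flow is also familiar from the work of Longo
and Witten~\cite{Longo}. A discrete ladder requires a periodic substitute
for $\zeta(z)$, and we choose
\begin{equation}
u(z)=\exp\Big[\,i\pi\,
\frac{\sinh\epsilon(z-\frac12)}{2\sinh(\epsilon/2)}\Big]
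=\sum_{k\in{\mathbb Z}}u_ke^{\epsilon kz}.
\end{equation}
The series converges for all $z$, so the $u_k$ decay faster than any
exponential. We have $u(0)=-i$ and $u(1-\bar z)=\overline{u(z)}$, and the
second identity means $u_ke^{\epsilon k}=\bar u_{-k}$. For real $y$ the
argument of $u(iy)$ is $-(\pi/2)\cos\epsilon y$, so $\re u(iy)\ge0$. As
$\epsilon\to0$, $u(z)\to\zeta(z)$ locally uniformly in the plane.

The Hilbert space is
${\mathbb C}|0\rangle\oplus({\mathbb C}^N\otimes{\mathbb C}^m)$, of
dimension $d=Nm+1$. The level operator $\hat n$ takes the values
$1,\dots,N$ on ${\mathbb C}^N$ and the value $0$ on $|0\rangle$. Put
$P=|0\rangle\langle0|$, $g=e^{-\epsilon\hat n}$ and
$\gamma=g^2/\Tr\,g^2$. Let $U$ be the $N\times N$ Toeplitz matrix with
entries $U_{nn'}=u_{n-n'}$. Its symbol is $u(iy)$, so $U+U^\dag\ge0$. The
symmetry of the coefficients gives $Ug=gU^\dag$. Define
\begin{eqnarray}
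&&H_t=1\otimes h_t,\qquad J_t=(U+U^\dag)\otimes M_t\ge0,\qquad
K_t=U\otimes M_t+\tfrac12\Tr[gJ_tg]\,P,\nonumber\\
&&L_t^{\rm irr}A=-K_tA-AK_t^\dag+\Tr[J_tA]\,P+\Tr[PA]\,gJ_tg .
\label{model}
\end{eqnarray}
The last two terms are completely positive and $\Tr[L_t^{\rm irr}A]=0$, so
$L_t^{\rm irr}$ is a Lindblad generator. Since $K_tg=gK_t^\dag$, both
$L_t^{\rm irr}(gAg)$ and $g(L_t^{{\rm irr}*}A)g$ equal
\[
-K_tgAg-gAgK_t^\dag+\Tr[gJ_tgA]\,P+\Tr[PA]\,gJ_tg .
\]
Also $[H_t,\gamma]=0$. Thus (\ref{KMS}) holds, and the choice $A=1$ gives
$L_t\gamma=0$.

We now let $N\to\infty$. Constants in error terms may depend on everything
except $N$. Call $\xi\in{\mathbb R}^N$ {\it slow} if
$\xi_n=[2/(N+1)]^{1/2}\eta(n/(N+1))$ for a fixed smooth real function
$\eta$ with $\eta(0)=\eta(1)=0$. The choice $\eta(x)=\sin\pi x$ gives a
unit vector $\chi$, and $\hat n\chi/(N+1)$ is slow as well. Extend a slow
$\xi$ by zero to ${\mathbb Z}$, and let $\xi^{(k)}$ be its translate by $k$
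sites. Then $\|\xi^{(k)}-\xi\|\le|k|\,O(1/N)$. With $U_z=g^{-z}Ug^z$, and
because $\re u(0)=0$, we obtain
\begin{equation}
\label{slow}
\|U_z\xi-u(z)\xi\|=O(1/N),\qquad
\langle\xi|U+U^\dag|\xi\rangle
=-\sum_k\re u_k\,\|\xi^{(k)}-\xi\|^2=O(N^{-2}).
\end{equation}
The first estimate is uniform for $|z|\le1$, where also
$\|U_z\|\le\sum_k|u_k|e^{\epsilon|k|}$.

The propagator on the ladder in the absence of jumps is
\[
E_z(t)={\cal T}\exp\Big[-\int_0^t(iH_\tau+U_z\otimes M_\tau)\,d\tau\Big]
=g^{-z}E_0(t)g^z .
\]
It is bounded uniformly in $N$ for $|z|\le1$. Put
$Q=1-E_0(T)^\dag E_0(T)=\int_0^TE_0(t)^\dag J_tE_0(t)\,dt$, so that
$0\le Q\le1$. Duhamel's formula and (\ref{slow}) give, in turn,
\begin{equation}
\label{E}
E_z(t)(\xi\otimes a)=\xi\otimes F_t(u(z))a+O(1/N),\qquad
\|Q^{1/2}(\xi\otimes a)\|=O(1/N).
\end{equation}
For a vector $\phi$ on the ladder and real $s$, Duhamel's formula also
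gives the exact decomposition
\begin{equation}
\label{jump}
G_s(T,0)|\phi\rangle\langle\phi|
=E_s(T)|\phi\rangle\langle\phi|E_s(T)^\dag
+\int_0^T\|J_t^{1/2}g^sE_s(t)\phi\|^2\,G_s(T,t)P\,dt .
\end{equation}

Say that a state is {\it of type $a$} if it equals
$|\phi\rangle\langle\phi|+O(N^{-2})$ in trace norm, where
$\phi=\chi\otimes a+O(1/N)$ is a ladder vector. Its entropy is then
$O(N^{-2}\ln N)$. Put $f(z)=\langle b|F(u(z))|a\rangle$. We show that
\begin{equation}
\label{type}
\rho(0)\hbox{ of type }a\quad\Longrightarrow\quad
\rho(T)\hbox{ of type }b\quad\hbox{and}\quad
\Phi\to-\frac{d}{ds}|f(s)|^2\Big|_{s=0}.
\end{equation}
By (\ref{E}), the vector $v=E_0(T)\phi$ equals $\chi\otimes b+O(1/N)$. At
$s=0$ the integral in (\ref{jump}) is positive and has trace
$\|Q^{1/2}\phi\|^2=O(N^{-2})$. Hence $\rho(T)$ is of type $b$. Because
$\|\hat n\|=N$, it follows that
\[
\Phi=-2\epsilon\big(\langle v|\hat n|v\rangle
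-\langle\phi|\hat n|\phi\rangle\big)+O(1/N).
\]
The derivative of $E_z(T)$ at $z=0$ is $E'=\epsilon[\hat n,E_0(T)]$, and so
\begin{equation}
\label{heat}
\langle v|E'|\phi\rangle=\epsilon\big(\langle v|\hat n|v\rangle
-\langle\phi|\hat n|\phi\rangle+\langle\phi|Q\hat n|\phi\rangle\big).
\end{equation}
Applying (\ref{E}) to the slow vector $\hat n\chi/(N+1)$ gives
$\|Q^{1/2}\hat n\phi\|=O(1)$. By the Schwarz inequality, the last term of
(\ref{heat}) is then $O(1/N)$. Cauchy's integral formula shows that $E'$ is
bounded and allows us to differentiate (\ref{E}) in $z$, so the left-hand
side of (\ref{heat}) tends to $f'(0)$. Thus $\Phi\to-2f'(0)$. Since $\Phi$
is real and $f(0)=1$, this proves (\ref{type}).

Now take $\phi=\chi\otimes a$ and the invertible state
$\rho(0)=(1-N^{-2})|\phi\rangle\langle\phi|+N^{-2}\,1/d$. We compute the
limit of each member of its triple.

(i) Both entropies in (\ref{Sigma}) tend to zero, so $\Sigma$ has the same
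limit as $\Phi$ in (\ref{type}).

(ii) Fix $0<s<1$. We have
$\rho(0)^{1-s}=\kappa^{1-s}|\phi\rangle\langle\phi|
+(1-\kappa)^{1-s}\rho_\perp^{1-s}$, where $\rho_\perp$ is a state
orthogonal to $\phi$ and $\kappa\to1$. By (\ref{strip}), the second term
does not contribute to the limit of $\psi(s)$. For the first term we use
(\ref{jump}). We have $0\le\Tr[\rho(T)^sG_s(T,t)P]\le1$ by (\ref{strip}).
We also have $\|g^sE_s(t)\phi\|=O(N^{-1/2})$ by (\ref{E}), because
$\chi_n^2\le2/N$ and $\sum_ne^{-2\epsilon sn}<\infty$. So the integral does
not contribute either. Finally, $\rho(T)^s$ approaches the projector on
$\chi\otimes b$ in operator norm, by the inequality
$\|A^s-A'^s\|\le\|A-A'\|^s$ for positive operators~\cite{Bhatia}. Hence
$\psi(s)\to|f(s)|^2$.

(iii) The reversed system is again of the form (\ref{model}), with
$-h_{T-t}$ and $M_{T-t}$. Its matrix (\ref{F}) is $F(\bar\zeta)^\dag$. We
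now use, for the first time, the condition $F(i)a\in{\mathbb C}\,b$. It
says that $F(i)^\dag b$ is a phase multiple of $a$. By the symmetry of $u$,
the function $f$ of the reversed process then has modulus $|f(1-s)|$. Apply
(\ref{type}) to this process, whose initial state $\rho(T)$ is of type $b$.
We find that $\tilde\rho(T)$ is of type $a$ and that
$\tilde\Phi\to\frac{d}{ds}|f(s)|^2|_{s=1}$. Theorem~1 gives
\[
\tilde\Sigma=\tilde\Phi-S(\rho(T))-\Tr[\tilde\rho(T)\ln\rho(0)].
\]
The last term is $O(N^{-1}\ln N)$, because
$\langle\phi|\tilde\rho(T)|\phi\rangle=1-O(1/N)$ and
$\|\ln\rho(0)\|\le\ln(N^2d)$. So $\tilde\Sigma$ has the same limit as
$\tilde\Phi$.

The limiting triple thus consists of $|f(s)|^2$ and its two end slopes.
Next let $\epsilon\to0$, and then take the limit (\ref{claim}). In both
limits $f$ converges uniformly on a complex neighborhood of $[0,1]$, so the
slopes converge too. The result is the prescribed elementary triple. Parts
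(i) and (ii) did not need the appended interval, which gives the statement
about time-independent generators. Together with Steps 1 and 2, this proves
Theorems 2 and 3. $\square$

For equal means $\Sigma=\tilde\Sigma\le2\pi$, the bound (\ref{sharp}) reads
\begin{equation}
\psi(s)\ge\frac{2\pi-\Sigma\sin\pi s}{2\pi+\Sigma\sin\pi s},
\end{equation}
and a single sequence of processes approaches it for all $s$ at once. At
$\Sigma=2\pi$ its right-hand side vanishes at $s=1/2$, whereas a positive
distribution with this mean has $\psi(1/2)\ge e^{-\pi}$. By (\ref{Jensen}),
$\psi(1/2)$ cannot tend to zero at any smaller limiting mean.\\

{\noindent\it Time-reversal asymmetry.} A first-order argument in
Ref.~\cite{Liu} identifies $\Sigma$ with $S(\rho(0)\|\tilde\rho(T))$. The
two cannot be equal in general. For an invertible initial state and a
constant generator, the first is generically of order $T$ at short times
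and the second is $O(T^2)$. Alhambra and Woods~\cite{Alhambra} proved the
inequality $\Sigma\ge S(\rho(0)\|\tilde\rho(T))$ for Davies semigroups.
They also proved a version with the logarithm of the fidelity for KMS
semigroups that have time-translation symmetry.

Our construction shows that both bounds fail under KMS detailed balance
alone, even if a constant factor is allowed. Take $m=2$, $h=0$,
$M={\rm diag}(0,1)$, $a=(1,1)/\sqrt2$ and $T=\pi/2$. The system
(\ref{model}) is then its own reversal, so $\tilde\rho(T)=\rho(2T)$. By
(\ref{type}), $\Sigma$ tends to
$Tu'(0)=(\pi^2\epsilon/4)\coth(\epsilon/2)$, which approaches $\pi^2/2$ for
small $\epsilon$. On the other hand $\rho(2T)$ is of type
$e^{i\pi M}a=(1,-1)/\sqrt2$, and this vector is orthogonal to $a$. The
fidelity between $\rho(0)$ and $\tilde\rho(T)$ therefore tends to zero, and
their relative entropy diverges, while $\Sigma$ stays bounded.\\

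{\noindent\it Quantum Jarzynski equality.} So far $H_t$ was only required
to commute with $\gamma_t$. Now fix $\beta>0$ and let
$\gamma_t=e^{-\beta H_t}/Z_t$. Choose $\rho(0)=\gamma_0$ and
$\omega=\gamma_T$. Then (\ref{psi}) becomes
\begin{equation}
\psi_W(z)=\Tr\Big\{{\cal T}\exp\Big[\int_0^T(L_t+{\cal W}_t^z)\,dt\Big]
\gamma_0\Big\},
\end{equation}
and $\psi_W(1)=1$ is a symmetrically ordered form of the operator Jarzynski
equality~\cite{Chetrite,Liu}. Let
$W_{\rm d}=\int_0^T\Tr[\rho(t)\partial_tH_t]\,dt+\beta^{-1}\ln(Z_T/Z_0)$ be
the mean dissipated work, and let $\tilde W_{\rm d}$ be that of the
reversed process. Theorem~1 gives $-\psi_W'(0)=\beta W_{\rm d}$ and
$\psi_W'(1)=\beta\tilde W_{\rm d}$.

{\bf Theorem 4.} {\it Consider driven systems that start in equilibrium and
satisfy KMS detailed balance with respect to their instantaneous Gibbs
states. The limits of their triples
$(\psi_W,\beta W_{\rm d},\beta\tilde W_{\rm d})$ are exactly the admissible
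triples. In particular, (\ref{sharp}) and (\ref{Jensen}) hold for
dissipated work and are optimal.}

Proof: Necessity follows from Theorem~1 and Step~2. For sufficiency, take
one of the processes of Step~4, with data $H_t$, $L_t^{\rm irr}$, $\gamma$
and $\rho(0)$. Its final state $\rho(T)$ is invertible, since
$\rho(0)\ge c\gamma$ for some $c>0$. Put $H_\gamma=-\beta^{-1}\ln\gamma$.

Divide each constant interval into short steps, and replace each step by
two steps of the same length. In the first, the Hamiltonian is
$H_t-H_\gamma$ and there is no dissipator. In the second, the Hamiltonian
is $H_\gamma$ and the dissipator is $L_t^{\rm irr}$. Begin the protocol at
the Hamiltonian $-\beta^{-1}\ln\rho(0)$ and end it at
$-\beta^{-1}\ln\rho(T)$. Join successive Hamiltonians by fast linear ramps
without dissipator. At every instant (\ref{KMS}) holds with respect to the
Gibbs state.

Conjugation by $\Gamma^z$ of a Gibbs state leaves the commutator with its
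Hamiltonian unchanged. In the first form of (\ref{G}), the ramps therefore
contribute the identity as their duration tends to zero. The generators of
the two steps add up to $\Gamma^{-z}L_t\Gamma^z$ of the original process.
By the Lie product formula, the new propagator tends to the original $G_z$,
locally uniformly in $z$. The initial and final Gibbs states are $\rho(0)$
and $\rho(T)$. Hence $\psi_W\to\psi$ locally uniformly in the plane, and
the derivatives at $0$ and $1$ converge as well. Theorem~2 completes the
proof. $\square$\\

{\noindent\it Discussion and conclusion.} We have characterized the
generating functions that accompany the operator equality. Any closed
relation among $\Sigma$, $\tilde\Sigma$ and values of $\psi$ inside the
strip that holds in all dimensions already follows from admissibility. The
two notions of detailed balance thus behave very differently. Liu's
condition gives a positive distribution and all the classical inequalities,
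whereas KMS detailed balance gives no constraint beyond those valid for
every master equation. For constant $\gamma$, the quantity
$-s^{-1}\ln\psi(s)$ is the R\'enyi relative entropy difference of order
$1-s$~\cite{SBW}. The proof of Theorem~1 applies to any channel with
invertible input and output reference states. Theorem~2 therefore also
gives the closure of the joint range of these differences for orders in
$(0,1]$.

The result has three limitations. It describes a closure, the dimension
grows without bound along our sequences, and better inequalities may hold
at fixed dimension. It does not control cumulants beyond the first.
Finally, the generators (\ref{model}) are constructed by hand, and we do
not claim that they arise from a weakly coupled microscopic bath.

\end{document}
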